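\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\htwo}{\mathbf H_2}
\newcommand{\sltwo}{\mathrm{SL}_2(\mathbf Z)}
\newcommand{\skkp}{\mathrm{SK}_k(p)}
\newcommand{\jnew}{J_{k,1}^{new}(p)}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Oldclasses and the size of SK lifts]{Oldclasses and the size of Saito-Kurokawa lifts in the level aspect: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

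\begin{abstract}
We give short proofs of the two main theorems of Anamby and Das on Saito-Kurokawa (SK) lifts with level. The first recognizes SK lifts by the rank of a Gram matrix of oldforms. We deduce it, at every prime not dividing the level, from one incidence relation in $\mathbf F_p^4$.

The second bounds the supremum of the Bergman kernel of the SK lifts of prime level $p$. We place it between constant multiples of $p^{-2}$ and $p^{-1}$, with no loss of $p^\epsilon$. The lower bound is a dimension count. The upper bound comes from writing the lift as a sum over a lattice of rank five and estimating it term by term.
\end{abstract}
\maketitle

\section{Introduction}

Let $S_k^{(2)}(N)$ be the space of Siegel cusp forms of degree $2$ and weight $k$ for $\Gamma_0^{(2)}(N)$, with $N$ square-free. By an eigenform we mean a non-zero eigenfunction of all $T_S(n)$ with $(n,N)=1$; its eigenvalues are written $\lambda_F(n)$. An eigenform $F$ is an \emph{SK lift} of an elliptic newform $f$, of weight $2k-2$ and level dividing $N$, if its spinor $L$-function away from $N$ is
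\[
L^N(F,s)=\zeta^N(s+1/2)\,\zeta^N(s-1/2)\,L^N(f,s).
\]
The SK lifts span a subspace $\mathrm{SK}_k(N)$. Anamby and Das \cite{AD} developed the classical theory of old and new forms in this subspace, and applied it to the sup-norm problem. Each half of their paper has one main theorem on SK lifts. This note gives simpler proofs of both.

\subsection{The matrix \texorpdfstring{$M_p$}{Mp} and SK lifts}
For a prime $p\nmid N$, the \emph{oldclass} of $F$ in level $Np$ is the span of
\[
F,\qquad F|U_S(p),\qquad F|W_p,\qquad F|U_S(p)W_p .
\]
Let $M_p$ be the Gram matrix of these four forms for the Petersson product.

\begin{thm}\label{thm:char}
Let $k\ge2$, let $N$ be square-free, let $F\in S_k^{(2)}(N)$ be an eigenform, and let $p\nmid N$ be any prime. The following are equivalent.
\begin{enumerate}
\item $F$ is an SK lift.
\item $M_p$ has rank $3$.
\item $\lambda_F(p^2)=\lambda_F(p)^2-(p^{k-1}+p^{k-2})\lambda_F(p)+p^{2k-2}$.
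\end{enumerate}
If these fail, then $M_p$ has rank $4$.
\end{thm}

In \cite{AD}, condition (2) carries the restriction $p\ge17$, or $p>2\cdot10^4$ when $k=2$. In level one the equivalence of (1) and (3) is in \cite{FPRS}. The ranks $4$ and $3$ agree with the dimensions of fixed vectors in Schmidt's local tables \cite[Table~3]{Sc1}, which offer a representation-theoretic route to the theorem. We do not use those dimensions in its proof.

\subsection{Size of the space of SK lifts}
For a subspace $\mathcal V\subset S_k^{(2)}(p)$ with orthonormal basis $\mathcal B$, put
\[
\mathbb B_{\mathcal V}(Z)=\sum\nolimits_{F\in\mathcal B}\det(Y)^k|F(Z)|^2,\qquad \sup(\mathcal V)=\sup\nolimits_{Z\in\htwo}\mathbb B_{\mathcal V}(Z).
\]
As in \cite{AD}, the Petersson product is not divided by the volume.

\begin{thm}\label{thm:size}
Let $k\ge4$ be even and $p$ a prime, with $(k,p)\ne(4,2)$. Then
\[
p^{-2}\ll_k\sup(\skkp)\ll_k p^{-1}.
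\]
\end{thm}

The theorem of \cite{AD} has $k>5$ and the upper bound $p^{-1+\epsilon}$. We know of no later simplification or improvement. The results of \cite{AD} on sup-norms of Jacobi forms and elliptic forms are neither needed nor reproved here.

\subsection{Discussion about the proofs}
In \cite{AD} the entries of $M_p$ are computed one by one in the Hecke algebra, up to similitude $p^3$, and the minors are factored by computer. We trade $F|U_S(p)$ for a sum over the lines of a Lagrangian plane modulo $p$. The eigenspaces of $W_p$ split the Gram matrix into two blocks of size $2$. A single incidence relation gives their determinants, already in factored form. The sums that appear are versions of the paramodular level raising operators of Roberts and Schmidt \cite{RS}.

The lower bound in Theorem~\ref{thm:size} is obtained in \cite{AD} from Waldspurger's formula and a first moment of central $L$-values. It suffices to note that the mean of the Bergman kernel is the dimension divided by the volume.

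For the upper bound, \cite{AD} treats new and old forms in each of three regions. The tools there are Poincar\'e series, sup-norm bounds in half-integral weight and for Jacobi forms, and two counts of matrices. We treat the newforms through two inequalities for the lift $\mathcal L_p\phi$ of a Jacobi form:
\[
\norm{\mathcal L_p\phi}\gg p\,\norm{\phi},\qquad \norm{\mathcal L_p\phi}_\infty\ll p^{1/2}\norm{\phi}.
\]
The first is a one-sided version of the unfolding argument of Kohnen and Skoruppa \cite{KS}. For the second we regard $\mathcal L_p$ as a theta lift, following Oda, Rallis--Schiffmann and Borcherds \cite{Od,RaS,Bo}. The lift is then a sum of about $p$ terms of size $p^{-1/2}$, and the triangle inequality is enough. The idea of reducing a sup-norm problem to lattice points through a theta kernel is taken from the work of Khayutin, Nelson and Steiner on $\mathrm{GL}(2)$ \cite{KhS,KNS}. The oldforms also need only the triangle inequality, once the two blocks are known.

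\section{Notations and preliminaries}\label{sec:prelim}

Implied constants depend at most on $k$. We write $e(t)=e^{2\pi it}$, $\tau=u+iv$ and $Z=X+iY=\smat{\tau}{z}{z}{\tau'}\in\htwo$.

\subsection{Siegel modular forms}
A symplectic similitude $g=\smat ABCD$ with multiplier $r>0$ acts by $(F|g)(Z)=r^k\det(CZ+D)^{-k}F(gZ)$. Scalars act trivially, and the action preserves $\norm F_\infty=\sup_Z\det(Y)^{k/2}|F(Z)|$. A double coset $\bigsqcup_i\Gamma g_i$ acts by $r^{k-3}\sum_iF|g_i$. The Petersson product is
\[
\langle F,F'\rangle_N=\int_{\Gamma_0^{(2)}(N)\backslash\htwo}F\,\overline{F'}\,\det(Y)^{k-3}\,dX\,dY,
\]
and $\norm\cdot$ denotes the norm in level $p$. For $p\nmid N$ we put
\[
\mu=[\Gamma_0^{(2)}(N):\Gamma_0^{(2)}(Np)]=(p+1)(p^2+1).
\]
The matrix $W_p=\smat{pm1_2}{1_2}{Npn1_2}{p1_2}$, where $pm-Nn=1$, acts on $S_k^{(2)}(Np)$ as a unitary involution. Further, $F|U_S(p)=p^{k-3}\sum_BF|\smat1B0p$, where $B$ runs over the symmetric matrices modulo $p$.

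The Satake parameters $\alpha^{\pm1},\beta^{\pm1}$ of an eigenform at $p\nmid N$ are given by
\begin{equation}\label{satake}
\lambda_F(p)=p^{k-3/2}(\mathsf x+\mathsf y),\qquad \lambda_F(p)^2-\lambda_F(p^2)-p^{2k-4}=p^{2k-3}(\mathsf{xy}+2),
\end{equation}
where $\mathsf x=\alpha+\alpha^{-1}$ and $\mathsf y=\beta+\beta^{-1}$. The double coset $T_S(1,p,p^2,p)$ has degree $p\mu$, and
\begin{equation}\label{hecke}
T_S(p)^2-T_S(p^2)=p\,T_S(1,p,p^2,p)+(\mu-1)\,T_S(p,p,p,p).
\end{equation}
See \cite{An} for this standard material.

\subsection{Jacobi forms and their lifts}
Let $k$ be even. A Jacobi cusp form $\phi=\sum c_\phi(4n-r^2)e(n\tau+rz)$ of weight $k$, index $1$ and level $p$ has the lift \cite{Ib}
\begin{equation}\label{lift}
\mathcal L_p\phi=\sum_{m\ge1}(\phi|V_m)(\tau,z)\,e(m\tau')=\sum_{n\ge1,\ p\nmid n}n^{k-1}\sum_{T>0}c_\phi(4\det T)\,e(n\tr TZ)
\end{equation}
in $S_k^{(2)}(p)$, where $T$ is half-integral. In index $m$, the squared norm of a Jacobi form $\psi$ is the integral of $|\psi|^2v^{k-3}e^{-4\pi m(\im z)^2/v}$ over $(\Gamma_0(p)\ltimes\Z^2)\backslash(\mathbf H\times\C)$, for Lebesgue measure.

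\subsection{Known facts about SK lifts}
We quote four facts, all of which predate \cite{AD} and belong to the background of that paper too. Only (A) enters Theorem~\ref{thm:char}.

\smallskip\noindent\textbf{(A)} \emph{Let $F$ and $p$ be as in Theorem~\ref{thm:char}. If $F$ is an SK lift, one may take $\alpha=p^{1/2}$ and $|\beta|=1$. Otherwise $p^{-1/2}<|\alpha|,|\beta|<p^{1/2}$.}

The first part is Deligne's bound. In the second case $F$ is of general or Yoshida type, by \cite[Prop.~2.3.1, Lem.~5.1.2]{PS} and \cite[Prop.~2.1]{RSY}. So its parameters come from unitary cusp forms on $\mathrm{GL}(4)$ or $\mathrm{GL}(2)$, and the bound of Jacquet and Shalika \cite{JS} applies.

\smallskip\noindent\textbf{(B)} \emph{Let $k$ be even. The SK lifts in $S_k^{(2)}(p)$ of a newform $f$ span a space of dimension $1$ if $f$ has level $p$, and of dimension $3$ if $f$ has level $1$} (\cite[Thm.~5.2]{Sc2}, \cite[\S9]{Di}). The spaces for distinct $f$ are orthogonal, since their Hecke eigenvalues differ.

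\smallskip\noindent\textbf{(C)} \emph{Let $p$ be odd. The newspace $\jnew$ has an orthonormal basis $\{\phi_f\}$, indexed by the newforms $f$ of weight $2k-2$ and level $p$. The form $\phi_f$ has the Hecke eigenvalues of $f$ away from $p$, its trace to level one vanishes, and $\mathcal L_p\phi_f$ is an SK lift of $f$} (\cite{Ko}, \cite{Kr}, \cite[Thm.~4.1]{Ib}).

\smallskip\noindent\textbf{(D)} \emph{Let $p$ be odd, and let $m$ be square-free and prime to $p$. Then}
\[
V_m^*V_m\,\phi_f=\prod\nolimits_{q\mid m,\ q\text{ prime}}\bigl(\lambda_f(q)+q^{k-1}+q^{k-2}\bigr)\,\phi_f .
\]
This is the formula of \cite{KS}, given with level in \cite[Prop.~4.6]{AB}. The objection to that proposition in \cite{AD} concerns oldforms and $p\mid m$, neither of which occurs here.

\subsection{The additive theta lift}\label{sec:theta}
For an even lattice $K$ with form $Q(x)=(x,x)/2$, let $K^\#$ be its dual. An orthogonal splitting $x=x_++x_-$ of $K\otimes\R$ into a positive and a negative definite part defines a \emph{majorant} $|x|^2=(x_+,x_+)-(x_-,x_-)$. It satisfies $|(x,x')|\le|x||x'|$, and in particular $2|Q(x)|\le|x|^2$.

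Consider triples $x=(x_0,T,x_1)$, with $T$ a symmetric matrix of size $2$, and the form $Q(x)=\det T-x_0x_1$ of signature $(2,3)$. Our lattice and its dual are
\[
M=\{x_0\in\Z,\ T\text{ integral},\ x_1\in p\Z\},\qquad M^\#=\{x_0\in p^{-1}\Z,\ T\text{ half-integral},\ x_1\in\Z\}.
\]
Thus $[M^\#:M]=2p^2$ and $Q(M^\#)\subset\frac1{4p}\Z$.

The vector $\xi_Z=(\det Z,Z,1)$ has $Q(\xi_Z)=0$ and $(\xi_Z,\overline{\xi_Z})=4\det Y$. Let $\mathcal C$ be the cone of all non-zero complex multiples of the $\xi_Z$, $Z\in\htwo$. For $\xi\in\mathcal C$, the real and imaginary parts of $\xi$ are orthogonal and have the same length $y_\xi=((\xi,\bar\xi)/2)^{1/2}$. The positive plane they span defines a majorant, for which
\begin{equation}\label{xxi}
|(x,\xi)|=y_\xi|x_+|\le y_\xi|x|\qquad(x\in M\otimes\R).
\end{equation}

Our one input beyond those of \cite{AD} is the standard construction of the additive lift. It is an identity, and contains no estimate.

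\begin{thm}[{\cite[Thm.~14.3]{Bo}}]\label{thm:bo}
Let $k\ge4$ be even. Let $g=(g_\delta)_{\delta\in M^\#/M}$ be a cusp form of weight $k-1/2$ for the Weil representation of $M$. For $x\in M^\#$, let $c(x)$ be the coefficient of $e(Q(x)\tau)$ in $g_{x+M}$. For a certain constant $C_k$ depending only on $k$, the function
\begin{equation}\label{integral}
\Psi(\xi)=C_k\,y_\xi^{-2k}\int_{\sltwo\backslash\mathbf H}\ \sum_{x\in M^\#}g_{x+M}(\tau)\,(x,\bar\xi)^k\,e(-Q(x)u)\,e^{-\pi v|x|^2}\,v^{k-1}\,du\,dv
\end{equation}
is holomorphic and homogeneous of degree $-k$ on $\mathcal C$. If $w\in M$ is any primitive isotropic vector and $(\xi,w)=1$, then
\begin{equation}\label{expansion}
\Psi(\xi)=\sum_{n\ge1}n^{k-1}\sum_{\substack{x\in(M^\#\cap w^\perp)/\Z w\\ Q(x)>0,\ \im(x,\xi)>0}}c(x)\,e\bigl(n(x,\xi)\bigr).
\end{equation}
\end{thm}

In \cite{Bo} the inner sum of \eqref{expansion} is indexed by pairs $(\lambda,\delta)$. These are the image of $x$ in $w^\perp/\R w$ and the class $x+M$.

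\section{Inner product relations}\label{sec:gram}

Let $F\in S_k^{(2)}(N)$ be an eigenform and $p\nmid N$. Define the real numbers
\begin{gather*}
a=p^{3-k}\lambda_F(p),\qquad b=p^{5-2k}\bigl(\lambda_F(p)^2-\lambda_F(p^2)\bigr)+p^3,\\
s_\pm=b\pm(p+1)a,\qquad \Delta=a^2-(p+1)^2b+2p(p+1)\mu,
\end{gather*}
and the forms
\[
H=aF+p\,F|W_p-p^{3-k}F|U_S(p),\qquad F_\pm=F\pm F|W_p,\qquad H_\pm=H|W_p\pm H .
\]
The four forms $F_\pm,H_\pm$ span the oldclass. The pairs with opposite signs are orthogonal, since $W_p$ acts on them by opposite signs.

Let $[\,\cdot,\cdot\,]$ be the Petersson product divided by the volume, and scaled so that $[F,F]=1$. It does not depend on the congruence subgroup used to compute it, and it is invariant under rational similitudes.

\begin{prop}\label{prop:gram}
The Gram matrix of $F_\pm,H_\pm$ for $[\,\cdot,\cdot\,]$ is
\[
\frac2\mu\begin{pmatrix}\mu\pm a&(p+1)s_\pm\\(p+1)s_\pm&\bigl(2p(p+1)\pm a\bigr)s_\pm\end{pmatrix},\qquad\text{with determinant}\quad\frac{4s_\pm\Delta}{\mu^2}.
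\]
\end{prop}

\begin{proof}
\emph{Step 1: translates of $F$.} Put $\Gamma=\Gamma_0^{(2)}(N)$ and $\Lambda_0=\Z^4$ (row vectors). Let $g$ be a similitude over $\Z[1/p]$ with multiplier a power of $p$ and with $C\equiv0\bmod N$. The lattice $\Lambda=\Lambda_0g$ determines $\Gamma g$, so we may set $F_\Lambda=F|g$. Then $F_\Lambda|g'=F_{\Lambda g'}$ and $F_{p\Lambda}=F_\Lambda$.

We identify subspaces of $\Lambda_0/p\Lambda_0$ with their preimages in $\Lambda_0$. The group $\Gamma$ maps onto the symplectic group modulo $p$. By Witt's theorem it is transitive on incident pairs (line, Lagrangian plane), and on ordered pairs of distinct orthogonal lines.

The cosets of $T_S(p)$ correspond to the $\mu$ Lagrangian planes, and over these $\sum F_\Lambda=aF$. The cosets of $T_S(1,p,p^2,p)$ correspond to an orbit $\mathcal O$ of $p\mu$ lattices, and over these $\sum F_\Lambda=(b-\mu)F$ by \eqref{hecke}. As $[F_\Lambda,F]$ is constant on $\Gamma$-orbits,
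\begin{equation}\label{orbits}
[F_\Lambda,F]=\frac a\mu\quad(\Lambda\text{ Lagrangian}),\qquad [F_\Lambda,F]=\frac{b-\mu}{p\mu}\quad(\Lambda\in\mathcal O).
\end{equation}
The lattice $\Lambda_1=\Lambda_0W_p=p\Z^2\oplus\Z^2$ is Lagrangian. Hence $[F_\pm,F_\pm]=2(\mu\pm a)/\mu$.

\emph{Step 2: sums attached to a line.} For a line $\ell$ put
\[
P_\ell=\sum_{\ell\subsetneq\Lambda\subsetneq\ell^\perp}F_\Lambda,\qquad P'_\ell=\sum_{p\ell^\perp\subsetneq\Lambda\subsetneq\ell}F_\Lambda,\qquad R_\ell=P'_\ell\pm P_\ell .
\]
The first sum runs over the $p+1$ Lagrangians through $\ell$. The second runs over $p\Lambda_0$ and $p$ members of $\mathcal O$; for the line through the basis vector $e_1$, the latter are $\langle e_1+jpe_3,pe_2,p^2e_3,pe_4\rangle$ with $j\bmod p$. So \eqref{orbits} gives $[R_\ell,F]=s_\pm/\mu$.

The form $p^{3-k}F|U_S(p)$ is the sum of $F_\Lambda$ over the Lagrangians transverse to $\Lambda_1$. Therefore $H=\sum_{\ell\subset\Lambda_1}P_\ell$. Now $W_p$ has multiplier $p$ and $\Lambda_1W_p=p\Lambda_0$. It follows that $\ell\mapsto\tilde\ell=\ell^\perp W_p$ permutes the lines of $\Lambda_1$, and that $\ell W_p=p\tilde\ell^\perp$. Thus $P_\ell|W_p=P'_{\tilde\ell}$, and
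\[
H_\pm=\sum\nolimits_{\ell\subset\Lambda_1}R_\ell,\qquad [H_\pm,F_\pm]=2[H_\pm,F]=2(p+1)s_\pm/\mu .
\]

\emph{Step 3: the incidence relation.} A Lagrangian through $\ell$ lies in $\ell^\perp$, and every other Lagrangian meets $\ell^\perp$ in exactly one line. Summing over the $p^2+p+1$ lines of $\ell^\perp$, we get
\begin{equation}\label{incidence}
\sum\nolimits_{\ell'\subset\ell^\perp}P_{\ell'}=aF+pP_\ell .
\end{equation}
By transitivity, $q_0=[R_\ell,P_\ell]$ and $q_1=[R_\ell,P_{\ell'}]$ do not depend on the distinct orthogonal lines $\ell,\ell'$. Likewise, for $\ell\subset\Lambda_1$,
\[
q_0=(p+1)[R_\ell,F_{\Lambda_1}]=[H_\pm,F|W_p]=\pm(p+1)s_\pm/\mu .
\]
Pairing $R_\ell$ with \eqref{incidence} gives $q_0+(p^2+p)q_1=as_\pm/\mu+pq_0$. Hence
\[
[H_\pm,H]=(p+1)q_0+(p^2+p)q_1=2pq_0+as_\pm/\mu .
\]
This gives the last entry, because $[H_\pm,H_\pm]=\pm2[H_\pm,H]$. The determinant follows from $\mu+2p(p+1)=(p+1)^3$.
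\end{proof}

\section{Characterization of SK lifts}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Condition (3) says exactly that $s_-=0$. The rank of $M_p$ is the sum of the ranks of the two blocks in Proposition~\ref{prop:gram}.

Put $\sigma=p^{1/2}+p^{-1/2}$. By \eqref{satake} we have $a=p^{3/2}(\mathsf x+\mathsf y)$ and $b=p^2(\mathsf{xy}+\sigma^2)$. Consequently
\begin{align*}
s_\pm&=p^2(\sigma\pm\mathsf x)(\sigma\pm\mathsf y)=p^3\prod\nolimits_{i=\pm1}(1\pm\alpha^ip^{-1/2})(1\pm\beta^ip^{-1/2}),\\
\Delta&=p^3\bigl((\mathsf x+\mathsf y)^2+\sigma^2(\sigma^2-4-\mathsf{xy})\bigr)=p^5\prod\nolimits_{i,j=\pm1}(1-\alpha^i\beta^jp^{-1}).
\end{align*}

If $F$ is not an SK lift, then by (A) none of these factors vanishes. So (3) fails and the rank is $4$.

If $F$ is an SK lift, then $\alpha=p^{1/2}$ and $|\beta|=1$. Here $|a|\le p^{3/2}(\sigma+2)$, while $\mu=p^{3/2}(\sigma+p^{3/2}+p^{-3/2})$. So for every $p\ge2$,
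\begin{equation}\label{sizes}
s_-=0,\qquad s_+\asymp p^3,\qquad\Delta\asymp p^5,\qquad\mu\pm a\asymp p^3 .
\end{equation}
Thus (3) holds, and the two blocks have ranks $2$ and $1$.
\end{proof}

\section{Contribution of newforms}\label{sec:new}

In this section $k\ge4$ is even and $p$ is odd. We fix an arbitrary $\phi\in\jnew$ with $\norm\phi=1$, not necessarily an eigenform, and put $F=\mathcal L_p\phi$.

\subsection{The \texorpdfstring{$L^2$}{L2} norm}

\begin{prop}\label{prop:norm}
$\norm F^2\gg p^2$.
\end{prop}

\begin{proof}
Put $t(Z)=\det(Y)/v$. The quadratic form $P_Z[c,d]=(cZ+d)Y^{-1}\overline{(cZ+d)}^{\,t}$ on $\R^2\oplus\R^2$ has determinant $1$. Its value at the last row of a symplectic matrix $\gamma$ is $t(\gamma Z)^{-1}$. Let $\Gamma_J\subset\Gamma_0^{(2)}(p)$ be the Jacobi subgroup, consisting of the matrices with last row $\pm(0,0,0,1)$. For $2<s\le3$,
\[
E(Z,s):=\sum_{\gamma\in\Gamma_J\backslash\Gamma_0^{(2)}(p)}t(\gamma Z)^s\ \le\sum_{0\ne x\in p\Z^2\oplus\Z^2}P_Z[x]^{-s}=:\zeta_Z(s).
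\]
The lattice has covolume $p^2$, so $(s-2)\zeta_Z(s)\to\pi^2p^{-2}$ as $s\downarrow2$. A packing argument gives $(s-2)\zeta_Z(s)\ll1+m_Z^{-3}$, where $m_Z$ is the minimum of $P_Z$ on $\Z^4\smallsetminus\{0\}$. This bound has polynomial growth on the fundamental domain, and $F$ is cuspidal. By dominated convergence, the integral $I(s)=\langle E(\cdot,s)F,F\rangle_p$ satisfies
\[
\limsup\nolimits_{s\downarrow2}\,(s-2)I(s)\le\pi^2p^{-2}\norm F^2 .
\]

On the other hand, we may unfold $I(s)$ and apply Parseval's identity in $\operatorname{Re}\tau'$. Since $\im\tau'=t+(\im z)^2/v$, this gives
\[
I(s)\asymp\sum_{m\ge1}\norm{\phi|V_m}^2\int_0^\infty t^{s+k-3}e^{-4\pi mt}\,dt\asymp\sum_{m\ge1}\norm{\phi|V_m}^2m^{2-k-s}.
\]
Keep only the square-free $m$ prime to $p$. For these, (C), (D) and Deligne's bound give $\norm{\phi|V_m}^2\ge m^{k-1}\prod_{q\mid m}(1-q^{-1/2})^2$. As $\sum_q q^{-3/2}$ converges, we obtain, uniformly in $p$,
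\[
I(s)\gg\prod\nolimits_{q\ne p}\bigl(1+(1-q^{-1/2})^2q^{1-s}\bigr)\gg\zeta(s-1)\ge(s-2)^{-1}.\qedhere
\]
\end{proof}

\subsection{Passing to the lattice}
For $x\in M^\#$ put $\omega(x)=p^{-1/2}+\mathbf 1_{2x\in M}$. This depends only on $x+M$.

\begin{lem}\label{lem:induce}
There is a form $g$ as in Theorem~\ref{thm:bo} such that $\Psi(\xi_Z)=F(Z)$ and
\begin{equation}\label{coeff}
|c(x)|^2\ll\omega(x)^2\,Q(x)^{k-3/2}\bigl(1+Q(x)\bigr)\qquad(Q(x)>0).
\end{equation}
\end{lem}

\begin{proof}
We use the usual induction from $\Gamma_0(p)$ to $\sltwo$. For $\gamma\in\sltwo$ let $\phi|\gamma=h_0^\gamma\theta_0+h_1^\gamma\theta_1$ be the theta decomposition \cite[\S5]{EZ}. The pair $h^\gamma$ transforms under the Weil representation of the middle summand of $M$, a matrix $T=(t_{ij})$ corresponding to the index $r=2t_{12}\bmod2$. Let $\rho$ be the Weil representation of the remaining summand $\{(x_0,x_1)\}$, a hyperbolic plane scaled by $p$. Its basis vector $\mathfrak e_0$ is fixed by $\Gamma_0(p)$. Hence
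\[
g=\sum\nolimits_{\gamma\in\Gamma_0(p)\backslash\sltwo}h^\gamma\otimes\rho(\gamma)^{-1}\mathfrak e_0
\]
is a cusp form of weight $k-1/2$ for the Weil representation of $M$.

Take the representatives $1$ and $\gamma_j=\smat0{-1}1j$, $0\le j<p$. Then
\[
\rho(\gamma_j)^{-1}\mathfrak e_0=p^{-1}\sum\nolimits_\delta e(-jQ(\delta))\,\mathfrak e_\delta,\qquad h_r^{\gamma_j}(\tau)=e(jr^2/4)\,h_r^{\gamma_0}(\tau+j).
\]
Let $b_r(n)$ and $b_r^*(n)$ be the coefficients of $e(n\tau)$ in $h_r^1$ and $h_r^{\gamma_0}$. Here $n+r^2/4$ lies in $\Z$ and in $p^{-1}\Z$ respectively. Summing over $j$, we find
\begin{equation}\label{cx}
c(x)=\mathbf 1_{x_0\in\Z,\ p\mid x_1}\,b_r(Q(x))+b_r^*(Q(x)).
\end{equation}

The vanishing of the trace of $\phi$ says that $b_r^*(n)=-b_r(n)/p$ when $n+r^2/4\in\Z$. Apply \eqref{expansion} with $w=(-1,0,0)$ and $\xi=\xi_Z$. The sum is over $x=(x_0,T,0)$ with $x_0\in p^{-1}\Z/\Z$ and $T>0$. For these,
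\[
c(x)=(\mathbf 1_{x_0\in\Z}-p^{-1})\,c_\phi(4\det T),\qquad (x,\xi_Z)=\tr(T^{\mathrm{adj}}Z)-x_0 .
\]
Since $\sum_{x_0}(\mathbf 1_{x_0\in\Z}-p^{-1})e(-nx_0)=\mathbf 1_{p\nmid n}$, we recover the series \eqref{lift}.

The function $v^{k-1/2}\sum_{\gamma,r}|h_r^\gamma|^2$ is $\sltwo$-invariant. Its integral over $\sltwo\backslash\mathbf H$ against $v^{-2}du\,dv$ is $\asymp\norm\phi^2=1$, by \cite[Thm.~5.3]{EZ}. For real $n>0$, the strip $|u|\le1/2$, $v>1/n$ contains $O(1+n)$ points of each orbit \cite[Lem.~2.10]{Iw}. Integrating over this strip and using Parseval's identity gives
\[
\bigl(|b_r(n)|^2+p\,|b_r^*(n)|^2\bigr)\,n^{3/2-k}\ll1+n .
\]
The first term of \eqref{cx} occurs only when $2x\in M$, so \eqref{coeff} follows.
\end{proof}

\subsection{The counting argument}
Let $K$ be an even lattice of rank $n\le5$ with a majorant, and put $d=[K^\#:K]^{1/2}$. This is the covolume of $K$, and the Euclidean dual of $K^\#$ is isometric to $K$. If all non-zero vectors of $K$ have length at least $1/R$, Poisson summation therefore gives
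\begin{equation}\label{poisson}
\sum\nolimits_{x\in K^\#}e^{-\pi|x|^2/R^2}=dR^n\sum\nolimits_{x\in K}e^{-\pi R^2|x|^2}\ll dR^n .
\end{equation}

\begin{lem}\label{lem:count}
Suppose that all positive values of $Q$ on $K^\#$ are at least $1/(4d)$. Suppose also that either $K$ has no non-zero vector of length less than $1$, or $K$ has signature $(1,2)$. Then
\[
\sum\nolimits_{x\in K^\#,\ Q(x)>0}|x|^{-3/2}e^{-|x|}\ll d,
\]
and the terms with $2x\in K$ contribute $O(1)$.
\end{lem}

\begin{proof}
Let $A(R)=\{x\in K^\#:Q(x)>0,\ |x|\le R\}$, and suppose that it contains a vector $x$. We claim that every non-zero $x'\in K$ has $|x'|\ge\min(1,1/R)$. Indeed, if $|x'|<1$, then we are in signature $(1,2)$ and the integer $Q(x')$ is zero. As $x^\perp$ is negative definite, $(x,x')$ is a non-zero integer. Thus $1\le R|x'|$.

For $R\ge1$, \eqref{poisson} now gives $\#A(R)\ll dR^5$. For $R<1$ it shows that the unit ball contains $O(d)$ points of $K^\#$, and we deduce that $\#A(R)\ll dR^2$ as follows. The ball of radius $R$ contains $\asymp\prod_i(1+R/\lambda_i)$ points of $K^\#$, where the $\lambda_i$ are the successive minima. If $\lambda_2\le R$, this is $O(R^2)$ times the count for the unit ball. If $\lambda_2>R$, then $A(R)$ consists of multiples of one vector $x^*$ with $1/(2d)\le|x^*|^2\le R^2$. So $\#A(R)\le2R/|x^*|\le2R^2/|x^*|^2\le4dR^2$.

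Finally, the $x\in A(R)$ with $2x\in K$ have $|x|^2\ge1/2$, and their mutual distances are at least $\frac12\min(1,1/R)$. So there are $O(R^{10})$ of them. Both assertions follow by summing over dyadic $R$.
\end{proof}

\subsection{The sup-norm}

\begin{prop}\label{prop:sup}
$\norm F_\infty\ll p^{1/2}$.
\end{prop}

\begin{proof}
Fix $Z$, and give $M$ the majorant attached to $\xi_Z$. By Lemma~\ref{lem:induce} and homogeneity, $\det(2Y)^{k/2}|F(Z)|\asymp y_\xi^k|\Psi(\xi)|$ for every $\xi\in\C^\times\xi_Z$.

\emph{Case 1: $M$ has no non-zero vector of length less than $1$.} We use \eqref{integral} on the standard fundamental domain, together with \eqref{xxi}. For $\sqrt3/2\le v\le1$, \eqref{coeff} gives $g_{x+M}(\tau)\ll\omega(x)$, because the exponents of $g_{x+M}$ lie in one class modulo $1$. By \eqref{poisson} with $R=\sqrt\pi$, this range contributes
\[
\ll\sum\nolimits_{x\in M^\#}\omega(x)\,e^{-|x|^2}\ll p^{-1/2}\cdot p+1 .
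\]
For $v\ge1$, the integral over $u$ picks out $c(x)$. By \eqref{coeff}, this range contributes
\[
\ll\sum_{Q(x)>0}|c(x)|\,|x|^k\int_1^\infty v^{k-1}e^{-\pi v|x|^2}dv\ll\sum_{Q(x)>0}\omega(x)\,|x|^{-3/2}e^{-|x|}.
\]
This is $O(p^{1/2})$ by Lemma~\ref{lem:count}, with $K=M$ and $d=\sqrt2\,p$.

\emph{Case 2: $M$ has a primitive vector $w$ with $|w|<1$.} Then $Q(w)=0$, and we use \eqref{expansion}. Scale $\xi$ so that $(\xi,w)=1$. By \eqref{xxi}, $y_\xi>1$.

The lattice $K=(M\cap w^\perp)/\Z w$ has signature $(1,2)$. Write $(w,M)=\nu\Z$. Then
\[
K^\#=(M^\#\cap w^\perp)/\Z\nu^{-1}w,\qquad [K^\#:K]=2p^2/\nu^2 .
\]
So $\nu\in\{1,p\}$ and $d=\sqrt2\,p/\nu$. In both cases $Q(K^\#)\subset\frac\nu{4p}\Z$, so Lemma~\ref{lem:count} applies to $K$.

The vector $\eta=\im\xi$ lies in $w^\perp$ and defines the majorant $|x|_K^2=2(x,\eta)^2/y_\xi^2-(x,x)$ on $K$. Every $x$ in \eqref{expansion} has $(x,\eta)\ge y_\xi|x|_K/\sqrt2$. Since $y_\xi>1$,
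\[
y_\xi^k\sum_{n\ge1}n^{k-1}\bigl|e\bigl(n(x,\xi)\bigr)\bigr|\le y_\xi^k\sum_{n\ge1}n^{k-1}e^{-4ny_\xi|x|_K}\ll|x|_K^{-k}e^{-2|x|_K}.
\]
Each element of $K^\#$ has $\nu$ preimages $x$ modulo $\Z w$. At most one of them has $2x\in M$, and if there is one, the element lies in $\frac12K$. Hence \eqref{coeff} and Lemma~\ref{lem:count} give
\[
y_\xi^k|\Psi(\xi)|\ll\sum\nolimits_x\omega(x)\,|x|_K^{-3/2}e^{-|x|_K}\ll p^{-1/2}\nu d+1\ll p^{1/2}.\qedhere
\]
\end{proof}

\section{The size of \texorpdfstring{$\skkp$}{SK(p)}}

We now prove Theorem~\ref{thm:size}.

\subsection{The lower bound}
The integral of $\mathbb B_{\skkp}$ over $\Gamma_0^{(2)}(p)\backslash\htwo$ is $\dim\skkp$, and this quotient has volume $\asymp p^3$. By (B) and the dimension formula for $\Gamma_0(p)$ (see \cite[\S3.1]{RSY}),
\[
\dim\skkp\ge\dim S_{2k-2}^{new}(p)\ge\frac{(2k-3)(p-1)-8}{12}\gg p,
\]
because our hypotheses give $(2k-3)(p-1)\ge9$. Hence $\sup(\skkp)\gg p^{-2}$.

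\subsection{Contribution of oldforms}
Let $F$ be an SK lift of level one with $\langle F,F\rangle_1=1$, and let $\mathcal V_F$ be its oldclass in level $p$. Up to scalars there are only $O(1)$ such $F$, so $\norm F_\infty\ll1$. In the notation of Section~\ref{sec:gram} we have $\langle\,\cdot,\cdot\,\rangle_p=\mu[\,\cdot,\cdot\,]$. By Proposition~\ref{prop:gram} and \eqref{sizes}, $H_-=0$, and $\mathcal V_F$ has the orthogonal basis
\[
F_+,\qquad F_-,\qquad H^\circ=H_+-\frac{(p+1)s_+}{\mu+a}\,F_+,
\]
with
\[
\norm{F_\pm}^2=2(\mu\pm a)\asymp p^3,\qquad \norm{H^\circ}^2=\frac{2s_+\Delta}{\mu+a}\asymp p^5 .
\]
Now $H_+$ is a sum of $2(p+1)^2$ translates $F_\Lambda$, each with the same sup-norm as $F$. So $\norm{F_\pm}_\infty\ll1$ and $\norm{H^\circ}_\infty\ll p^2$. Therefore
\begin{equation}\label{old}
\sup(\mathcal V_F)\ll p^{-3}+p^4\cdot p^{-5}\ll p^{-1}.
\end{equation}

\subsection{The upper bound}
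We may assume that $p$ is odd, since a single prime only affects the implied constant. By (B), (C) and Theorem~\ref{thm:char}, the space $\skkp$ is the orthogonal sum of $\mathcal V=\mathcal L_p(\jnew)$ and the $O(1)$ oldclasses $\mathcal V_F$. By the Cauchy--Schwarz inequality and its equality case,
\[
\mathbb B_{\mathcal V}(Z)=\max_{0\ne F\in\mathcal V}\frac{\det(Y)^k|F(Z)|^2}{\norm F^2}.
\]
By Propositions~\ref{prop:norm} and~\ref{prop:sup}, this is $\ll p\cdot p^{-2}$. Adding \eqref{old} gives $\sup(\skkp)\ll p^{-1}$. \qed

\end{document}
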